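\documentclass[oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Asum}{\sideset{}{^{\mathrm{Ab}}}\sum}

\begin{document}

\title[Hodge integrals over even and odd strata]{Hodge integrals over even and odd strata of differentials and the double ramification cycle}
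\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blot, Rossi and Sauvaget expressed the integrals of $\psi_0^d\lambda_{l_1}\lambda_{l_2}$ over strata of meromorphic differentials, with the $\psi$-class at a simple pole, through the top degree coefficients of the same integrals over the double ramification (DR) cycle. We refine their theorem by spin parity: the same coefficients give, by an explicit formula, the integrals over the even and odd parts of a stratum separately. The formula holds for holomorphic and meromorphic strata and for all monomials in the $\psi$-classes. Along the way we express the spin DR cycle through ordinary twisted DR cycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}

\subsubsection{Strata of differentials, parity and double ramification cycles}

Label the markings of $\Mb_{g,n+1}$ by $0,\dots,n$, where $2g-1+n>0$. For integers $m=(m_0,\dots,m_n)$ of sum $2g-2$, the stratum $\Hb_g(m)$ is the closure of the set of smooth curves carrying a differential with divisor $\sum m_ix_i$. We call the marking $i$ a \emph{pole} if $m_i<0$ and a \emph{zero} if $m_i\geq0$. The stratum has dimension $2g-2+n$ if there is a pole, and $2g-1+n$ otherwise.

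If all $m_i$ are even, $\mathcal O(\sum\frac{m_i}2x_i)$ is a theta characteristic. The parity of its $h^0$ divides the stratum into two unions of components, $\Hb_g(m)^{\rm even}$ and $\Hb_g(m)^{\rm odd}$. We set
\[
\rH^{(1)}_g(m)=[\Hb_g(m)],\qquad
\rH^{(2)}_g(m)=2^g\big([\Hb_g(m)^{\rm even}]-[\Hb_g(m)^{\rm odd}]\big).
\]
Thus $\rH_g^{(N)}(m)$ is defined for $N\in\{1,2\}$ and orders in $N\ZZ$, and the two parts have classes $\frac12(\rH^{(1)}_g\pm2^{-g}\rH^{(2)}_g)$.

We write $\DR_g(a)$, with $\sum a_i=0$, for the DR cycle, $\DR^1_g(m)$ for the twisted DR cycle, and $\DR^{\rm spin}_g(m)$ for its spin version from \cite{CSS}. The formulas for the last two are recalled in Section~\ref{sec:weightings}. We put
\[
\rD^{(1)}_g(m)=\DR^1_g(m),\qquad \rD^{(2)}_g(m)=2^g\,\DR_g^{\rm spin}(m).
\]

\subsubsection{Previous work}

The main theorem of Blot, Rossi and Sauvaget \cite{BRS}, which extends \cite{BR}, concerns the integral of $\psi_0^d\lambda_{l_1}\lambda_{l_2}$ over a stratum with $m_0=-1$. It says that this integral is obtained from the degree $2g$ part of the corresponding integral over $\DR_g$ by replacing powers with falling factorials. It gives no information on parity.

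Without Hodge classes, Buryak, Shadrin, Spitz and Zvonkine \cite{BSSZ} integrated all $\psi$-monomials over $\DR_g$. Costantini, Sauvaget and Schmitt \cite{CSS} integrated the top power of one $\psi$-class over strata. They also did so over the even and odd parts, assuming a conjectural formula for $\DR_g^{\rm spin}$. That formula was proved by Holmes, Politopoulos and Sauvaget \cite{HPS}, who showed that the classes of the two parts are tautological and computable. For residueless differentials, parity is related to the BKP hierarchy in \cite{KV}.

\subsubsection{Present work}

We express every integral of $\psi_0^{d_0}\cdots\psi_n^{d_n}\lambda_{l_1}\lambda_{l_2}$ over $\Hb_g(m)^{\rm even}$ and $\Hb_g(m)^{\rm odd}$ through the top degree DR coefficients with one $\psi$-class. The Hodge classes are collected in
\[
\Omega_g=\big(1-\lambda_1+\dots+(-1)^g\lambda_g\big)\big(\beta^g+\beta^{g-1}\lambda_1+\dots+\lambda_g\big),
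\]
where $\beta$ is a formal variable. Nothing is lost, since the power of $\beta$ records $l_2$ and the dimension then determines $l_1$.

Parity does not always distinguish all connected components. We do not separate the hyperelliptic components, and we do not treat the parity of strata with two simple poles.

\subsection{The spin DR cycle in terms of twisted DR cycles}

For a polynomial $f$, let $\sum^{\rm Ab}_{w\geq0}(-1)^wf(w)$ denote the Abel sum. Equivalently, $\sum^{\rm Ab}_{w\geq0}(-1)^we^{wx}=1/(1+e^x)$ as power series in $x$.

\begin{prop}\label{prop:loop}
Let $\xi_k:\Mb_{g-k,n+1+2k}\to\Mb_{g,n+1}$ glue the last $2k$ markings in pairs. If all $m_i$ are even, then
\[
\rD^{(2)}_g(m)=\sum_{k=0}^g\frac1{2^kk!}\ \Asum_{w_1,\dots,w_k\geq0}\ \prod_{j=1}^k(-1)^{w_j-1}w_j\cdot
\xi_{k*}\DR^1_{g-k}(m,w_1-1,-w_1-1,\dots,w_k-1,-w_k-1).
\]
\end{prop}

The proof, in Section~\ref{sec:spinDR}, rests on Zagier's spanning tree formula \cite{Pix}. Identities of a similar shape relate the DR cycle to its top degree part in \cite{BMP}.

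\subsection{Main result}

Let $P_g(a_1,\dots,a_n)$ be the homogeneous part of degree $2g$ in $a_1,\dots,a_n$ of the polynomial
\[
\int_{\DR_g(-\sum a_i,a_1,\dots,a_n)}\frac{\Omega_g}{1-z\psi_0}.
\]
We store its coefficients in a linear form $\langle\cdot\rangle$ on polynomials in variables $\rho_1,\rho_2,\dots$:
\begin{equation}\label{eq:bracket}
\langle\rho_{s_1}\cdots\rho_{s_n}\rangle=z^{2-n}\,s_1!\cdots s_n!\,[a_1^{s_1}\cdots a_n^{s_n}]P_g
\qquad\text{if }\textstyle\sum s_i=2g>0.
\end{equation}
The value is $0$ if $\sum s_i$ is odd, and $\langle1\rangle=1$. Put $\rho_0=1$. By the string equation, \eqref{eq:bracket} remains true when some $s_i$ vanish.

We write $\int\cdot\,d\rho(t)$ for the linear substitution $t^s\mapsto\rho_s$. Define power series in $\epsilon$ by
\begin{gather*}
U_l=\int(y+\epsilon t)^l\,d\rho(t),\qquad
W_l=y^{l+1}\exp\Big((l+1)\int\log(1+\epsilon t/y)\,d\rho(t)\Big)\,R^{N-1},\\
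R=\exp\Big(\frac{\beta\epsilon^2z^2}2\iint\frac{d\rho(t)\,d\rho(t')}{(2y+\epsilon t+\epsilon t')^2}
+(1-\beta)z\sum_{h\geq1}\gamma_h\epsilon^{2h}U_{-2h}\Big),
\end{gather*}
where, in terms of Bernoulli numbers,
\begin{equation}\label{eq:gamma}
\gamma_h=(1-4^{-h})B_{2h}/h.
\end{equation}

For several $\psi$-classes, take one copy $z_i,y_i,t_i,\rho^i$ of the variables for each marking $i$. Let $W^i$ be the series $W_{m_i}$ in these variables, and let $\langle\cdot\rangle$ act on each copy separately. With $Y_i=y_i+\epsilon t_i$, set
\[
K_{ij}=\exp\Big(\beta\epsilon^2z_iz_j\iint\Big(\frac1{(Y_i-Y_j)^2}+\frac{N-1}{(Y_i+Y_j)^2}\Big)d\rho^i(t_i)\,d\rho^j(t_j)\Big),\qquad
K^c=\sum_G\prod_{\{i,j\}\in G}(K_{ij}-1),
\]
where $G$ runs over the connected simple graphs with vertex set $\{0,\dots,n\}$.

Let $\sigma=(\sigma_0,\dots,\sigma_n)$ be an ordering of the markings. We denote by $\Res_\sigma$ the coefficient of $(y_0\cdots y_n)^{-1}$ in the expansion for $|y_{\sigma_0}|>\dots>|y_{\sigma_n}|$. Put $\theta_i=(m_i+1)/z_i$ and
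\[
\omega_\sigma=\frac{1}{(\theta_{\sigma_0}-\theta_{\sigma_1})\cdots(\theta_{\sigma_{n-1}}-\theta_{\sigma_n})}\cdot\frac{\theta^*_\sigma}{\theta_{\sigma_n}}.
\]
Here $\theta^*_\sigma=\theta_i$ if $i$ is the last pole in $\sigma$, and $\theta^*_\sigma=-1$ if there is no pole. The second factor is read as $1$ if $\sigma_n$ is a pole.

\begin{thm}[main theorem]\label{thm:main}
Let $N\in\{1,2\}$, and let $m_0,\dots,m_n\in N\ZZ$ have sum $2g-2$.
\begin{enumerate}
\item[(i)] If $m_0<0$, then
\begin{equation}\label{eq:one}
\int_{\rH^{(N)}_g(m)}\frac{\Omega_g}{1-z\psi_0}=z^{n-2}\,[\epsilon^{2g}]\big\langle W_{m_0}U_{m_1}\cdots U_{m_n}\big\rangle\Big|_{y=1}.
\end{equation}
If there is no pole, the same holds with the right side multiplied by $-z/(m_0+1)$.
\item[(ii)] Suppose that at most one $m_i$ equals $-1$, which is automatic if all orders are even. Then
\begin{equation}\label{eq:all}
\int_{\rH^{(N)}_g(m)}\frac{\Omega_g}{\prod_{i=0}^n(1-z_i\psi_i)}
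=\frac{1}{(N\beta)^n\,z_0^2\cdots z_n^2}\sum_\sigma\omega_\sigma\Res_\sigma\,[\epsilon^{2g+2n}]\big\langle K^c\,W^0\cdots W^n\big\rangle.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The main theorem of \cite{BRS} is the case $N=1$, $m_0=-1$ of (i). Then $W_{-1}=1$, and the right side of \eqref{eq:one} is $\Res_yP_g(\partial_1,\dots,\partial_n)\,y^{m_1}\cdots y^{m_n}$, where $\partial_i$ differentiates the $i$th factor. Integration by parts replaces $\partial_n$ with $-\partial_1-\dots-\partial_{n-1}$. This gives
\[
\sum_{s_1+\dots+s_{n-1}=2g}m_1^{\underline{s_1}}\cdots m_{n-1}^{\underline{s_{n-1}}}\,[a_1^{s_1}\cdots a_{n-1}^{s_{n-1}}]
\int_{\DR_g(0,a_1,\dots,a_{n-1},-\sum a_i)}\frac{\Omega_g}{1-z\psi_0},
\]
where $m^{\underline s}=m(m-1)\cdots(m-s+1)$.
\end{rem}

\begin{rem}\label{rem:beta1}
At $\beta=1$ we have $\Omega_g=1$ by Mumford's relation. With $S(x)=\sinh(x/2)/(x/2)$, Theorem~1 of \cite{BSSZ} reads
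\[
\int_{\DR_g(a_0,\dots,a_n)}\psi_0^{2g-2+n}=[x^{2g}]\frac{S(a_1x)\cdots S(a_nx)}{S(x)}.
\]
Hence at $\beta=1$ the form $\langle\cdot\rangle$ replaces $d\rho$ by the uniform probability measure on $[-z/2,z/2]$. Writing $y^\pm=y\pm\epsilon z/2$, we get
\[
R=\frac{y}{\sqrt{y^+y^-}},\qquad
K_{ij}=\frac{(y_i^+-y_j^+)(y_i^--y_j^-)}{(y_i^+-y_j^-)(y_i^--y_j^+)}
\left(\frac{(y_i^++y_j^-)(y_i^-+y_j^+)}{(y_i^++y_j^+)(y_i^-+y_j^-)}\right)^{N-1}.
\]
So \eqref{eq:all} becomes an elementary closed formula for all $\psi$-integrals over even and odd strata.
\end{rem}

\subsection{Formulation in terms of the DR hierarchy}

Up to a rescaling of the variables and a constant term, the series
\[
z^{-2}\Big\langle\exp\Big(z\int u(y+\epsilon t)\,d\rho(t)\Big)\Big\rangle
\]
generates the top degree parts of the quantum Hamiltonian densities $G_d^{\DR}$ of the Hodge CohFT, in the notation of \cite{BRS}. For $N=1$, formula \eqref{eq:one} says that its residue at $u=\sum q_ly^l+\frac{m_0+1}z\log y$ generates the integrals over strata. To count with parity, one keeps only the even $l$ and inserts $R$ in the bracket.

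\subsection{A closed formula for Hodge integrals over minimal strata}

The numbers $\gamma_h$ come from the following identity, proved in Section~\ref{sec:closed}.

\begin{prop}\label{prop:closed}
For $g\geq1$,
\[
(2^g+1)\int_{\Hb_g(2g-2)^{\rm odd}}\lambda_g\lambda_{g-1}-(2^g-1)\int_{\Hb_g(2g-2)^{\rm even}}\lambda_g\lambda_{g-1}
=\frac{(1-4^{-g})\,|B_{2g}|}{g(2g-1)}.
\]
\end{prop}

For $g=1,2$ the even part is empty, and the formula gives $1/24$ and $1/960$. These are the known values on $\Mb_{1,1}$ and on the Weierstrass divisor of $\Mb_{2,1}$.

\section{Proof of Proposition~\ref{prop:loop} and of the spin splitting formula}\label{sec:spinDR}

\subsection{Properties of the cycles}

We use four properties. The letter $\xi$ always denotes a gluing map.

\smallskip\noindent\textbf{(A) Polynomiality} (\cite{Pix,Spe}; see also \cite[Section 1.2]{CSS}). There is a cycle-valued polynomial of degree at most $2g$ in $a_0,\dots,a_n$ which equals $\DR_g(a)$ when $\sum a_i=0$, and $\DR^1_g(m)$ when $a_i=m_i+1$ and $\sum m_i=2g-2$.

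\smallskip\noindent\textbf{(B) Pull-backs.} The pull-back of $\rD^{(N)}_g(m)$ by the forgetful map is $\rD^{(N)}_g(m,0)$. If $\iota$ attaches at a marking a rational tail carrying two markings, then $\iota^*\rD^{(N)}_g(\dots,m',m'')=\rD^{(N)}_g(\dots,m'+m'')$.

\smallskip\noindent\textbf{(C) Star graph formula.} If $m$ has a pole, then
\[
\rD^{(N)}_g(m)=\sum_{(\Gamma,b)}\frac{N^{h^1(\Gamma)}\prod_eb_e}{|\Aut(\Gamma,b)|}\ \xi_{\Gamma*}\prod_v\rH^{(N)}_{g(v)}(m(v)).
\]
Here $\Gamma$ is a stable graph with a central vertex carrying all marked poles, and each edge joins the central vertex to an outer vertex. An edge has a positive twist $b_e\in1+N\ZZ$. Its order is $b_e-1$ at the outer end and $-b_e-1$ at the central end, and $m(v)$ lists the orders at $v$.

\smallskip\noindent\textbf{(D) Splitting formula.} For markings $i\neq j$,
\begin{multline*}
\big((m_i+1)\psi_i-(m_j+1)\psi_j\big)\rD^{(N)}_g(m)\\
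=\sum\frac{N^{p-1}}{p!}\sum_{b_1,\dots,b_p}\pm|b_1\cdots b_p|\ \xi_*\big(\rD^{(N)}_{g_1}(m_J,-b-1)\boxtimes\rD^{(N)}_{g_2}(m_{J'},b-1)\big).
\end{multline*}
The first sum is over partitions $J\sqcup J'$ of the markings with $i\in J$ and $j\in J'$, and over $p\geq1$ and $g_1+g_2+p-1=g$, both vertices being stable. In the second sum the $b_e\in1+N\ZZ$ all have the same sign $\pm$, and their sum is $M=\sum_{k\in J}m_k-p-2g_1+2$.

\smallskip
For $N=1$, property (B) is a standard consequence of Pixton's formula, (C) is Conjecture~A of \cite{FP}, proved in \cite{HS,BHPSS}, and (D) is \cite[Proposition 3.1]{CSS}. For $N=2$, property (C) is \cite[Conjecture 2.5]{CSS}, proved in \cite{HPS}. Property (B) for $N=2$ follows from Proposition~\ref{prop:loop}, because both pull-backs commute with $\xi_{k*}$. We deduce (D) for $N=2$ in Section~\ref{sec:split}.

\subsection{Sums over weightings}\label{sec:weightings}

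Let $\Gamma$ be a connected oriented graph with vertex set $V$, edge set $E$, boundary map $\partial:\ZZ^E\to\ZZ^V$ and first Betti number $h$. Let $A\in\ZZ^V$ have sum zero. For a polynomial $Q$, the expression
\[
r^{-h}\sum_{w\in\{0,\dots,r-1\}^E,\ \partial w\equiv A\ (r)}Q(w)
\]
is a polynomial in $r$ for large $r$ \cite{JPPZ}. Let $C_{\Gamma,A}(Q)$ be its value at $r=0$. Let $\mathbf 1=(1,\dots,1)\in\ZZ^E$. If $A\equiv\partial\mathbf1$ modulo $2$, define $C^{\rm odd}_{\Gamma,A}(Q)$ in the same way, with $r$ even, all $w_e$ odd, and $(r/2)^{-h}$ in place of $r^{-h}$.

Pixton's formula says that $\rD^{(1)}_g(m)$ is the degree $g$ part of
\begin{equation}\label{eq:pixton}
\sum_\Gamma\frac{1}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big[\prod_ve^{-\kappa_1(v)/2}\prod_ie^{(m_i+1)^2\psi_i/2}\
C_{\Gamma,A}\Big(\prod_e\frac{1-e^{w_e^2(\psi'_e+\psi''_e)/2}}{\psi_e'+\psi_e''}\Big)\Big].
\end{equation}
The sum is over stable graphs, oriented arbitrarily, and $A_v=2g(v)-2+n(v)-\sum_{i\text{ at }v}(m_i+1)$. The cycle $\rD^{(2)}_g(m)$ is given by the same formula with $C^{\rm odd}$ in place of $C$. (In \cite{CSS} both formulas are written with Bernoulli polynomials. Only the terms above survive at $r=0$, as in \cite{JPPZ}.)

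For a spanning tree $T$, let $w_T$ be the chain supported on $T$ with boundary $A$. For $e\notin T$, let $c_e$ be the cycle in $T\cup\{e\}$ with coefficient $1$ on $e$. The next lemma is Zagier's formula \cite{Pix}. We include a proof of the form we need.

\begin{lem}\label{lem:tree}
With formal variables $x=(x_e)_{e\in E}$,
\[
C_{\Gamma,A}(e^{x\cdot w})=\sum_Te^{x\cdot w_T}\prod_{e\notin T}\frac{x_e}{e^{x\cdot c_e}-1}.
\]
\end{lem}

\begin{proof}
Choose small generic rationals $\delta_e>0$. The weightings are the lattice points of the polytopes
\[
\Big\{w\in\prod_e[-\delta_e,r-\delta_e]\ :\ \partial w=A+rA'\Big\},\qquad A'\in\ZZ^V.
\]
Brion's theorem \cite{Bri} says that the sum of $e^{x\cdot w}$ over the lattice points of a rational polytope is the sum of the corresponding rational functions for its vertex cones.

By genericity, the coordinates of a vertex which are not at an endpoint form a spanning tree $T$. Conversely, $T$ and a choice of endpoint for each $e\notin T$ determine the other coordinates modulo $r$. They therefore determine exactly one vertex of exactly one polytope. This vertex is
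\[
\bar w_T+r\nu-\sum_{e\notin T}\delta_ec_e,
\]
where $\nu\in\{0,1\}^{E\setminus T}$ records the endpoints, and $\bar w_T\equiv w_T$ modulo $r$ is supported on $T$ and independent of $\nu$. The lattice points of its cone are $\bar w_T+r\nu+\sum k_ec_e$, with $k_e\geq0$ if $\nu_e=0$ and $k_e\leq-1$ if $\nu_e=1$. Summing the geometric series, and then over $\nu$, gives
\[
\sum_we^{x\cdot w}=\sum_Te^{x\cdot\bar w_T}\prod_{e\notin T}\frac{e^{rx_e}-1}{e^{x\cdot c_e}-1}.
\]
For large $r$, the vector $(\bar w_T-w_T)/r$ is constant. Divide by $r^h$ and set $r=0$ in each homogeneous component in $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
Write an odd weighting as $2w'+\mathbf1$. Then $w'$ is a weighting modulo $r/2$ for $(A-\partial\mathbf1)/2$. Its tree chain satisfies $2w'_T+\mathbf1=w_T+\sum_{e\notin T}c_e$, since both sides have boundary $A$ and equal $1$ outside $T$. Lemma~\ref{lem:tree} gives
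\[
C^{\rm odd}_{\Gamma,A}(e^{x\cdot w})=\sum_Te^{x\cdot w_T}\prod_{e\notin T}\frac{2x_ee^{x\cdot c_e}}{e^{2x\cdot c_e}-1}
=\sum_Te^{x\cdot w_T}\prod_{e\notin T}\Big(\frac{x_e}{e^{x\cdot c_e}-1}+\frac{x_e}{e^{x\cdot c_e}+1}\Big).
\]
Expand the product, and let $F$ be the set of edges at which the second term is chosen. Write that term as $\sum^{\rm Ab}_{w_e\geq0}(-1)^{w_e}x_ee^{w_ex\cdot c_e}$. The chain $w_T+\sum_{e\in F}w_ec_e$ equals $w_F=(w_e)_{e\in F}$ on $F$, and on $T$ it is the tree chain for $A-\partial w_F$. Applying Lemma~\ref{lem:tree} to $\Gamma\setminus F$, we obtain for every polynomial $Q$
\[
C^{\rm odd}_{\Gamma,A}(Q)=\sum_{\substack{F\subset E\\ \Gamma\setminus F\text{ connected}}}\ \Asum_{w_F\geq0}\
C_{\Gamma\setminus F,\,A-\partial w_F}\Big(\prod_{e\in F}(-1)^{w_e}\cdot\prod_{e\in F}\frac{\partial}{\partial w_e}\,Q\Big).
\]

The derivative of the edge factor of \eqref{eq:pixton} is $-w_ee^{w_e^2(\psi_e'+\psi_e'')/2}$. This is $-w_e$ times the factor of two legs of orders $w_e-1$ and $-w_e-1$. So the terms with $|F|=k$ are the terms of Pixton's formula in genus $g-k$ and degree $g-k$, pushed forward by $\xi_k$. Averaging over the orientations and numberings of $F$ produces the factor $1/(2^kk!)$.
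\end{proof}

\subsection{The splitting formula for \texorpdfstring{$N=2$}{N=2}}\label{sec:split}

The function $G(x)=x/(1-x)^2$ expands as $\sum_{b>0}bx^b$ at $0$ and as $\sum_{b<0}|b|x^b$ at $\infty$. For a polynomial $f$, the residue theorem gives
\begin{equation}\label{eq:banana}
\sum_{b_1+\dots+b_p=M}\pm|b_1\cdots b_p|\,f(b)
=-\Res_{x=1}\frac{dx}{x^{M+1}}\Big[f(x_1\partial_{x_1},\dots,x_p\partial_{x_p})\prod_{e=1}^pG(x_e)\Big]_{x_e=x},
\end{equation}
where the $b_e$ have a common sign $\pm$. In particular, each inner sum in (D) for $N=1$ is a polynomial in the orders. We may therefore apply (D) to every term of Proposition~\ref{prop:loop} and take the Abel sums termwise.

A glued pair of markings either lies on one vertex or joins the two vertices. The pairs of the first kind turn the two cycles $\rD^{(1)}$ into $\rD^{(2)}$, extended polynomially by Proposition~\ref{prop:loop}. A pair of the second kind is an extra edge with $b_e=\pm w$. In \eqref{eq:banana} it contributes the Taylor series at $x_e=1$ of
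\[
\frac12\Asum_{w\geq0}(-1)^{w-1}w\,(x_e^w+x_e^{-w})=-G(-x_e).
\]
Let $p$ now count all the edges between the two vertices. The total effect is to replace $G(x_e)$ by $G(x_e)-G(-x_e)$ in \eqref{eq:banana}. (The term with only extra edges may be included, since it is regular at $x=1$.)

As all $m_k$ are even, $M\equiv p$ modulo $2$. The resulting form is thus invariant under $x\mapsto-x$, so $-\Res_{x=1}=\frac12(\Res_{x=0}+\Res_{x=\infty})$. The expansions of $G(x)-G(-x)$ are twice the odd parts of those of $G(x)$. We get the sum over odd $b_e$ with the factor $2^{p-1}$, which is (D) for $N=2$.

\section{Proof of the main theorem}\label{sec:main}

Put
\[
\gamma_h^{(N)}=(-1)^{h-1}(2h-1)\int_{\rH^{(N)}_h(2h-2)}\lambda_h\lambda_{h-1}.
\]
In this section we prove Theorem~\ref{thm:main} with $\gamma_h$ \emph{defined} as $\gamma^{(1)}_h-\gamma^{(2)}_h$. Section~\ref{sec:closed} then shows that this number is given by \eqref{eq:gamma}.

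We fix $N$, take all orders in $N\ZZ$, and put $\hbar=N\beta$. The class $\Omega_g$ restricts to $\beta^{h^1(\Gamma)}\prod_v\Omega_{g(v)}$ on a boundary stratum. So after multiplication by $\Omega_g$, a graph in (C) or (D) has weight $\hbar^{h^1(\Gamma)}$. For $g\geq1$ we have $\lambda_g^2=0$, so the part of highest degree of $\Omega_g$ is $(-1)^{g-1}(1-\beta)\lambda_g\lambda_{g-1}$.

\subsection{Generating operators}

Let $I$ be a nonempty finite set of markings, each with an order $m_i$ and a variable $z_i$. Define
\[
\cD_I=\sum_{g,k\geq0}\frac{\epsilon^{2g-2+|I|+k}}{k!}\sum_{l_1,\dots,l_k}
\Big(\int_{\rD^{(N)}_g(m_I,l_1,\dots,l_k)}\Omega_g\prod_{i\in I}\frac{z_i}{1-z_i\psi_i}\Big)q_{l_1}\cdots q_{l_k},
\]
where the orders add up to $2g-2$. In genus $0$ the integral is $(\prod z_i)(\sum z_i)^{|I|+k-3}$, and we use this value also when $|I|+k\leq2$. These unstable terms are scalars, except for the term $q_{-m_i-2}$ of $\cD_i=\cD_{\{i\}}$.

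If $I$ contains a pole, define $\cS_I$ in the same way with $\rH^{(N)}$ in place of $\rD^{(N)}$. If $I$ is a possibly empty set of zeros, define $\cZ_I$ with $\rH^{(N)}$, keeping only the stable terms with all $l_j\geq0$.

These series act on Laurent series in $\epsilon$ whose coefficients are polynomials in the $q_l$ with $l\geq-1$. Such a $q_l$ acts by multiplication, $q_{-b-1}$ acts as $\hbar b\,\partial/\partial q_{b-1}$ for $b>0$, and derivatives are placed on the right. At each order in $\epsilon$, only finitely many terms act nontrivially on a given polynomial. The operator determines the series. We write $\cD\cdot f$ for the result of the action on $f$.

Finally, take a finite set of zeros disjoint from $I$, with commuting variables $\eta_j$ such that $\eta_j^2=0$. Put $\cD_I(\eta)=\sum_J\eta_J\cD_{I\cup J}$, where $J$ runs over its subsets and $\eta_J=\prod_{j\in J}\eta_j$. Define $\cS_I(\eta)$ and $\cZ_I(\eta)$ likewise, and set
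\[
\Psi(\eta)=\exp\big(-\cZ_\emptyset(\eta)/\hbar\big)=\sum_J\eta_J\Psi_J.
\]

\begin{lem}\label{lem:ops}
\begin{enumerate}
\item[(a)] For distinct $i,j\in I$,
\[
\hbar(\theta_i-\theta_j)\cD_I=\sum_{I=J\sqcup J',\ i\in J,\ j\in J'}[\cD_J,\cD_{J'}].
\]
\item[(b)] If $I$ is a nonempty set of poles, then $\cD_I(\eta)=\Psi(\eta)\,\cS_I(\eta)\,\Psi(\eta)^{-1}$.
\item[(c)] If $i$ is a zero, then $\cD_i(\eta)\cdot\Psi(\eta)=-\theta_i\,\cZ_i(\eta)\,\Psi(\eta)$ at $q_{-1}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the identity
\begin{equation}\label{eq:psi}
(m_i+1)\psi_i\,\frac{z_i}{1-z_i\psi_i}=\theta_i\,\frac{z_i}{1-z_i\psi_i}-(m_i+1).
\end{equation}

(a) Integrate (D). By Wick's formula, the right side gives $\hbar^{-1}$ times the commutators of the stable parts. On the left side apply \eqref{eq:psi} at $i$ and $j$. Its last term accounts for the commutators with the unstable terms, because $[q_{-m_i-2},X]=\hbar(m_i+1)\,\partial X/\partial q_{m_i}$. The only remaining case is the scalar unstable term for $I=\{i,j\}$ and $m_i+m_j=-2$. There both sides equal $\hbar(m_i+1)$.

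(b) By Wick's formula, the conjugation attaches any number of vertices $\cZ_\emptyset(\eta)/\hbar$ to $\cS_I(\eta)$, each by at least one edge. An edge of twist $b$ has weight $\hbar b$. This is formula (C). The unstable terms agree on both sides and are multiplication operators, so they commute with $\Psi(\eta)$.

(c) We add a pole, as in the appendix of \cite{FP}. We take a double pole in order to preserve parity. Apply (C) to the orders $(m_i+2,-2,m_J,l)$, and pull back by the map $\iota$ which puts the first two markings on a rational tail. By (B), the left side becomes $\rD^{(N)}_g(m_i,m_J,l)$. On the right side there are three kinds of graphs.
\begin{itemize}
\item Graphs with $x_i$ on an outer vertex do not meet the image of $\iota$.
\item The graph whose central vertex is the tail itself occurs when all $l_j\geq0$. Its twist is $m_i+1$. By the self-intersection formula it contributes $-(m_i+1)\psi_i\,\rH^{(N)}_g(m_i,m_J,l)$.
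\item For every other graph, $\iota^*$ is applied to the class of the central vertex.
\end{itemize}
Let $\mathcal X$ be defined like the stable part of $\cD_i(\eta)$, with the classes $\iota^*\rH_g^{(N)}(m_i+2,-2,m_J,l)$. Using \eqref{eq:psi}, we find
\begin{equation}\label{eq:X}
\cD_i(\eta)-q_{-m_i-2}=\Psi(\eta)\,\mathcal X\,\Psi(\eta)^{-1}-\theta_i\cZ_i(\eta)+(m_i+1)\frac{\partial\cZ_\emptyset(\eta)}{\partial q_{m_i}}.
\end{equation}

We claim that $\Hb_g(m_i+2,-2,m_J,l)$ is disjoint from the image of $\iota$ when all $l_j\geq0$. Take a family in the stratum degenerating to a point of this image. After rescaling, its differentials converge on the tail to a nonzero multiple of $x^{m_i+2}(x-1)^{-2}dx$, which has a nonzero residue at $x=1$. But the differentials of the family have a single pole, so their residue is zero. This proves the claim.

Hence $\mathcal X\cdot1=0$ at $q_{-1}=0$. Now apply \eqref{eq:X} to $\Psi(\eta)$. The last terms of the two sides cancel, and (c) follows.
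\end{proof}

\subsection{One \texorpdfstring{$\psi$}{psi}-class}

For dimension reasons, only the strata $\Hb_h(2h-2)$ contribute to $\cZ_\emptyset$. Therefore the operator
\[
\cE_i=\Psi_\emptyset^{-1}\cD_i\Psi_\emptyset
\]
is obtained from $\cD_i$ by the substitution
\begin{equation}\label{eq:shift}
q_{-2h}\mapsto q_{-2h}-(1-\beta)\gamma^{(N)}_h\epsilon^{2h-1},\qquad h\geq1.
\end{equation}

\begin{lem}\label{lem:vertex}
For every order $m_0$, writing $z=z_0$, we have the equality of series
\[
\cE_0=\frac1{\epsilon z}\Res_y\Big\langle W_{m_0}\exp\Big(\epsilon z\sum_{l\in N\ZZ}q_lU_l\Big)\Big\rangle.
\]
\end{lem}

\begin{proof}
\emph{The case $N=1$.} We characterize both sides by a few identities, following the method of \cite{CSS}. Write
\[
\cE_0=\sum_{g,k}\frac{\epsilon^{2g-1+k}z^{k-1}}{k!}\sum_{l_1+\dots+l_k=2g-2-m_0}F_g(l_1,\dots,l_k)\,q_{l_1}\cdots q_{l_k}.
\]
As $m_0$ varies, this defines $F_g$ on all of $\ZZ^k$. By (A), (B) and \eqref{eq:shift}, the $F_g$ are symmetric polynomials of degree at most $2g$, with $F_g(l,0)=F_g(l)$. Their part of degree $2g$ is $z^{2-k}P_g$. Indeed, the twisted and untwisted cycles in (A) differ by a constant translation of the variables, and \eqref{eq:shift} only adds terms of lower genus.

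Apply Lemma~\ref{lem:ops}(a) to $\{0,j\}$ with $m_j=-1$, conjugate by $\Psi_\emptyset$, and take the coefficient of $z_j$. By Lemma~\ref{lem:ops}(b) we have $\cE_j=\cS_j$. The coefficient of $z_j$ in $\cS_j$ consists of the integrals of $\Omega_g$ over $\Hb_g(-1,l_1,\dots,l_k)$. For $g\geq1$ they vanish, by dimension if $k\geq2$ and by the residue theorem if $k=1$. So this coefficient is $\frac\epsilon2\sum_{l+l'=-1}q_lq_{l'}$. Computing the commutator, we get
\[
\theta_0\frac{\partial\cE_0}{\partial q_{-1}}=-\epsilon\sum_ll\,q_l\frac{\partial\cE_0}{\partial q_{l-1}},
\]
that is,
\begin{equation}\label{eq:T}
\Big(\sum_il_i-2g\Big)F_g(l,-1)=\sum_il_i\,F_g(l_1,\dots,l_i-1,\dots,l_k).
\end{equation}

Let $F$ be any family of symmetric polynomials of degree at most $d$ which satisfies $F(l,0)=F(l)$ and \eqref{eq:T}. It is a polynomial in the power sums $p_1,p_2,\dots$ of the $l_i$. Let $F^{[d]}$ be its part of degree $d$. The parts of degree $d$ in \eqref{eq:T} are
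\[
p_1F^{[d-1]}-p_1\partial_{p_1}F^{[d]}-2gF^{[d]}=p_1F^{[d-1]}-dF^{[d]}.
\]
Thus $(2g-d+p_1\partial_{p_1})F^{[d]}=0$. For $d<2g$ this forces $F^{[d]}=0$, so a solution of degree at most $2g$ is determined by its part of degree $2g$. For $d=2g$ and $F=F_g$ it gives $\partial_{p_1}F_g^{[2g]}=0$. This means that no monomial of $P_g$ is linear in a variable, so we may put $\rho_1=0$ inside $\langle\cdot\rangle$.

By homogeneity in $(y,\epsilon)$, the lemma asserts that $F_g$ equals
\[
\tilde F_g(l)=[\epsilon^{2g}]\big\langle W_{2g-2-\sum l_i}U_{l_1}\cdots U_{l_k}\big\rangle\big|_{y=1}.
\]
This is a symmetric polynomial, and $\tilde F_g(l,0)=\tilde F_g(l)$ because $U_0=1$. As $\rho_1=0$, the exponent in $W$ is divisible by $\epsilon^2$. Hence $\tilde F_g$ has degree at most $2g$, and its part of degree $2g$ is $z^{2-k}P_g$ by \eqref{eq:bracket}.

Finally, let $m_0+1=2g-\sum l_i$. Then $[\epsilon^{2g}]W_{m_0}\prod U_{l_i}$ is independent of $y$. Differentiate it using $\partial_yW_{m_0}=(m_0+1)U_{-1}W_{m_0}$ and $\partial_yU_l=lU_{l-1}$. The result is \eqref{eq:T} for $\tilde F_g$. Thus $F_g=\tilde F_g$.

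\emph{The case $N=2$.} By Proposition~\ref{prop:loop}, the series $\cD_0$ for $N=2$ is obtained from the one for $N=1$ by applying
\[
\exp\Big(\frac\beta2\Asum_{w\geq0}(-1)^{w-1}w\,\frac{\partial^2}{\partial q_{w-1}\partial q_{-w-1}}\Big)
\]
and setting the $q_l$ with odd $l$ to zero. On the formula just proved, $\partial/\partial q_l$ inserts $\epsilon zU_l$ in the bracket. With $Y=y+\epsilon t$ and $Y'=y+\epsilon t'$ we have
\[
\Asum_{w\geq0}(-1)^{w-1}w\,Y^{w-1}(Y')^{-w-1}=\frac1{(Y+Y')^2}.
\]
This yields the first term in the exponent of $R$. Undoing \eqref{eq:shift} for $N=1$ and performing it for $N=2$ yields the second.
\end{proof}

If $m_0<0$, Lemma~\ref{lem:ops}(b) gives $\cS_0=\cE_0$. If $m_0\geq0$, Lemma~\ref{lem:ops}(c) gives $\cZ_0=-\theta_0^{-1}\cE_0\cdot1$ at $q_{-1}=0$. Together with Lemma~\ref{lem:vertex}, this proves part (i).

\subsection{Several \texorpdfstring{$\psi$}{psi}-classes}

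We now set $q_{-1}=0$. Under the hypothesis of (ii), the $\theta_i$ are distinct rational functions. For a word $u=(u_1,\dots,u_r)$ of distinct markings, put
\[
\cD^u=\cD_{u_1}\cdots\cD_{u_r},\qquad
\tau(u)=\prod_{k=1}^{r-1}\frac1{\theta_{u_k}-\theta_{u_{k+1}}},\qquad
\tau_x(u)=\frac{\tau(u)}{\theta_{u_r}-x},\qquad\tau_x(\emptyset)=1.
\]
The first formula below has the shape of \cite[Theorem 2]{BSSZ}.

\begin{lem}\label{lem:words}
With $u$ running over the orderings of $I$, we have
\[
\cD_I=\hbar^{1-|I|}\sum_u\tau(u)\,\cD^u,\qquad\text{and}\qquad
\Psi_I=\hbar^{-|I|}\sum_u\tau_0(u)\,\cD^u\cdot\Psi_\emptyset\quad\text{if $I$ consists of zeros.}
\]
\end{lem}

\begin{proof}
We use induction on $|I|$. On the right side of Lemma~\ref{lem:ops}(a), the word $u$ arises once from each cut separating $i$ from $j$. Apart from the power of $\hbar$, the cut after $u_k$ has coefficient $\pm\tau(u)(\theta_{u_k}-\theta_{u_{k+1}})$, with sign $+$ exactly when $i$ precedes $j$. These coefficients add up to $\tau(u)(\theta_i-\theta_j)$, which proves the first formula.

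For $i\in I$, Lemma~\ref{lem:ops}(c) reads
\[
\hbar\theta_i\Psi_I=\sum_{i\in J\subset I}\cD_J\cdot\Psi_{I\setminus J}.
\]
Now $u$ arises from each cut after the letter $i$, including the cut at the end. With $\theta_{u_{r+1}}=0$, the coefficients are $\tau_0(u)(\theta_{u_k}-\theta_{u_{k+1}})$. They add up to $\tau_0(u)\theta_i$.
\end{proof}

\begin{lem}\label{lem:shuffle}
Let $u^1,\dots,u^k$ be nonempty words with disjoint letters. The sum of $\tau_x$ over their shuffles is $\prod_j\tau_x(u^j)$. If $k\geq2$, the sum of $\tau$ over their shuffles is zero.
\end{lem}

\begin{proof}
For the first claim it suffices to take two words, ending in $i$ and $j$. Note that $\tau_x(u,i)=\tau_{\theta_i}(u)/(\theta_i-x)$. Sort the shuffles by their last letter and use induction on the total length. The claim reduces to
\[
\frac1{(\theta_i-\theta_j)(\theta_j-x)}+\frac1{(\theta_j-\theta_i)(\theta_i-x)}=\frac1{(\theta_i-x)(\theta_j-x)}.
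\]
The second claim is the coefficient of $1/x$ at infinity in the first.
\end{proof}

Let $E(u)$ be the value at $q=0$ of $\cD^u\cdot\Psi_\emptyset$, or equivalently of $\cE_{u_1}\cdots\cE_{u_r}\cdot1$. For $|y_i|>|y_j|$ we have
\[
\sum_{0<b\in1+N\ZZ}\hbar b\,Y_i^{-b-1}Y_j^{b-1}=\beta\Big(\frac1{(Y_i-Y_j)^2}+\frac{N-1}{(Y_i+Y_j)^2}\Big).
\]
So Lemma~\ref{lem:vertex} and Wick's formula give
\[
E(u)=\frac1{\epsilon^r\prod z_i}\Res_u\Big\langle\prod_{i<j}K_{ij}\prod_iW^i\Big\rangle,
\]
with $i,j$ running over the letters of $u$. Define $E^c(u)$ by the same formula with $K^c$, formed on these letters, in place of $\prod K_{ij}$. Writing $K_{ij}=1+(K_{ij}-1)$ shows that $E(u)$ is the sum of $\prod_BE^c(u|_B)$ over all partitions of the letters into blocks $B$.

By homogeneity, formula \eqref{eq:all} is equivalent to the following statement: for $I=\{0,\dots,n\}$, the constant term of $\cZ_I$ (if there is no pole) or of $\cS_I$ (otherwise) equals
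\begin{equation}\label{eq:goal}
\hbar^{1-|I|}\sum_u\omega_uE^c(u).
\end{equation}

\subsubsection*{Holomorphic strata}
Lemmas~\ref{lem:words} and~\ref{lem:shuffle} give
\begin{equation}\label{eq:exp}
\Psi(\eta)\big|_{q=0}=\exp\Big(\sum_{J\neq\emptyset}\eta_J\,\hbar^{-|J|}\sum_{u\text{ ordering of }J}\tau_0(u)E^c(u)\Big).
\end{equation}
Take the logarithm. Since $\omega_u=-\tau_0(u)$ in this case, we obtain \eqref{eq:goal}.

\subsubsection*{Meromorphic strata}
Let $\Pi$ be the set of poles. Lemma~\ref{lem:ops}(b) gives
\begin{equation}\label{eq:mero}
\Psi(\eta)\,\big(\cS_\Pi(\eta)\cdot1\big)=\cD_\Pi(\eta)\cdot\Psi(\eta).
\end{equation}
For a word $u$ containing $\Pi$, the telescoping sum used in Lemma~\ref{lem:words} shows that
\begin{equation}\label{eq:cut}
\sum_{u=u'u'',\ \Pi\subset u'}\tau(u')\,\tau_0(u'')=\omega_u.
\end{equation}
Hence at $q=0$ the coefficient of $\eta_J$ on the right of \eqref{eq:mero} is $\hbar^{1-|\Pi|-|J|}\sum_u\omega_uE(u)$, summed over the orderings of $\Pi\cup J$.

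Expand $E(u)$ into blocks, fix the words induced on the blocks, and sum \eqref{eq:cut} over their shuffles. Cutting a shuffle amounts to cutting each block, then shuffling the prefixes and the suffixes separately. By Lemma~\ref{lem:shuffle}, only the terms with a single nonempty prefix survive. The corresponding block $B$ contains $\Pi$ and receives the weight $\omega_{u|_B}$, and every other block receives the weight $\tau_0$.

By \eqref{eq:exp}, the other blocks sum to $\Psi(\eta)|_{q=0}$. Cancelling this factor in \eqref{eq:mero} gives \eqref{eq:goal}, and proves part (ii).

\section{Proof of the closed formula for Hodge integrals over minimal strata}\label{sec:closed}

It remains to prove \eqref{eq:gamma} for $\gamma_h=\gamma_h^{(1)}-\gamma_h^{(2)}$. This is equivalent to Proposition~\ref{prop:closed}. We use \eqref{eq:one} in the form established in Section~\ref{sec:main}.

\subsection{Step 1: A vanishing on each component}

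\begin{lem}\label{lem:base}
Let $g\geq1$ and $m_0<0$. For every irreducible component $X$ of $\Hb_g(m_0,\dots,m_n)$, the integral $\int_X\Omega_g/(1-\psi_0)$ is independent of $\beta$.
\end{lem}

\begin{proof}
Note that $n\geq1$. Let $\mathbb E$ be the Hodge bundle and $\mathbb L_0$ the cotangent line at $x_0$. For $l<g$, the coefficient of $\beta^{g-l}$ is
\[
\int_X\lambda_l\,\psi_0^{\,g-2+n-l}\,c_g(\mathbb E^\vee\otimes\mathbb L_0),
\]
and the exponent of $\psi_0$ is at least $n-1$. The class $c_g(\mathbb E^\vee\otimes\mathbb L_0)\cap[X]$ is supported on the locus where the evaluation map $\mathbb E\to\mathbb L_0$ vanishes. It suffices to show that $\psi_0^{n-1}\cap[V]=0$ for every irreducible subvariety $V\subset X$ contained in this locus.

By Riemann--Roch, the evaluation map vanishes exactly when $h^0(\mathcal O(x_0))=2$. This means that $x_0$ lies on a smooth rational component $C_0$ all of whose nodes are separating. At a general point of $V$, let $s$ be the number of nodes of $C_0$ leading to unmarked subcurves. Let $r\leq n$ be the number of the remaining special points of $C_0$ other than $x_0$.

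The rescaled limit of the differentials on $C_0$ has zeros and poles only at special points, with orders fixed by the topological type. At a node leading to an unmarked subcurve of genus $h\geq1$ it has a pole of order $2h$. The residue there is zero, since the vanishing cycle bounds a subsurface without poles.

As $x_0$ is a further pole, these $s$ residues are part of a system of period coordinates on the genus zero stratum \cite{BCGGM}. So $C_0$ varies in a locus of $\mathcal M_{0,r+s+1}$ of dimension at most $(r+s-2)-s\leq n-2$. On a finite cover of $V$, the class $\psi_0$ is pulled back from the closure of this locus. Hence $\psi_0^{n-1}\cap[V]=0$. (For $n=1$ there is no such $V$.)
\end{proof}

\subsection{Step 2: The bracket at \texorpdfstring{$z=1$}{z=1}}

Take $N=1$ and $z=1$. By Lemma~\ref{lem:base}, the polynomial $F_g(m_1,\dots,m_n)$ from the proof of Lemma~\ref{lem:vertex} is independent of $\beta$ on the Zariski dense set $\sum m_i>2g-2$. So its part of degree $2g$, which is $P_g$, is independent of $\beta$.

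By Remark~\ref{rem:beta1}, at $z=1$ and for every $\beta$, the form $\langle\cdot\rangle$ therefore replaces $d\rho$ by the measure $dt$ on $[-\frac12,\frac12]$. At $y=1$ the series $R$ becomes
\[
(1-\epsilon^2/4)^{-1/2}\,e^{(1-\beta)\Delta},\qquad
\Delta=\sum_{h\geq1}\gamma_h\epsilon^{2h}\int_{-1/2}^{1/2}\frac{dt}{(1+\epsilon t)^{2h}}+\frac12\log\Big(1-\frac{\epsilon^2}4\Big).
\]

\subsection{Step 3: Solving for \texorpdfstring{$\gamma_h$}{gamma}}

The series $\Delta$ is even in $\epsilon$ and has no constant term. Suppose that its first nonzero term is $c\,\epsilon^{2g}$. Apply \eqref{eq:one} with $N=2$, $z=1$ and $m=(-2,2g)$. The right side is $(1-\beta)c$ plus a number independent of $\beta$. This contradicts Lemma~\ref{lem:base}, so $\Delta=0$.

Put $\epsilon=1/y$ and $\gamma(y)=\sum\gamma_hy^{-2h}$. The equation $\Delta=0$ reads
\[
\frac{2\sinh(\partial_y/2)}{\partial_y}\,\gamma(y)=-\frac12\big(2\sinh(\partial_y/4)\big)^2\log y.
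\]
Therefore
\[
\gamma(y)=-\frac12\tanh(\partial_y/4)\,\frac1y=\sum_{h\geq1}\frac{(1-4^{-h})B_{2h}}{h}\,y^{-2h},
\]
where we used $\tanh x=\sum_{h\geq1}4^h(4^h-1)B_{2h}x^{2h-1}/(2h)!$. This proves \eqref{eq:gamma} and Proposition~\ref{prop:closed}, and completes the proof of Theorem~\ref{thm:main}.

\end{document}
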